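\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}

\title{A Uniform Bound for Dehn Fillings with Prescribed Core Lengths and Its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

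\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that only boundedly many long Dehn fillings of a hyperbolic $3$-manifold, with any number of cusps, have the same total length of core geodesics. This comes from a counting theorem in which the length need only be known to polynomial accuracy. As further applications, we bound the number of fillings of a one-cusped manifold whose systole lies in a short interval, and we show that a hyperbolic $3$-manifold of bounded volume is determined up to boundedly many possibilities by approximate values of the real lengths of its short geodesics. The proof combines an interpolation determinant over a non-archimedean field with Ax's theorem on the exponential function.
\end{abstract}

\section{Introduction}

Hyperbolic Dehn filling accounts for all infinite families of hyperbolic $3$-manifolds of bounded volume. Throughout, hyperbolic $3$-manifolds are orientable, complete, and of finite volume. Let $M$ be such a manifold with $k$ cusps, and fix an oriented homology basis at each cusp. A \emph{filling coefficient} is a tuple $y=(y_1,\ldots,y_k)$ in which each $y_j$ is either a primitive vector $(p_j,q_j)\in\ZZ^2$ or the symbol $\infty$, which means that the $j$th cusp is left unfilled. We call $y$ \emph{$R$-long} if $|y_j|\geq R$ for all $j$, and we write $M(y)$ for the filled manifold.

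\begin{theorem}[Thurston \cite{Thu80}, Neumann--Zagier \cite{NZ85}]\label{thurston}
If $R$ is large and $y$ is $R$-long, then $M(y)$ is hyperbolic, and the cores of the attached solid tori are its shortest primitive closed geodesics. The $j$th core has length
\[
\ell_j(y)=\frac{2\pi\im\tau_j^0}{|p_j+q_j\tau_j^0|^2}\left(1+O(R^{-2})\right).
\]
\end{theorem}

Here $\tau_j^0$ is the shape of the $j$th cusp. We put $\ell_j(y)=0$ if $y_j=\infty$, and we call $\Lambda(y)=\sum_j\ell_j(y)$ the \emph{total core length}.

It is a basic problem to decide how many fillings can share a given geometric invariant. For the volume, the question goes back to Gromov \cite{Gro81}; see also Hodgson and Masai \cite{HM13}. For one cusp, Jeon \cite{Jeo18} bounded the number of fillings of a given volume when the cusp shape is quadratic. For the other shapes, Jeon and Oh \cite{JO23} obtained the bound $O_\varepsilon(|y|^\varepsilon)$ from the Pila--Wilkie theorem. For the \emph{complex} length of the core, which records the rotation angle as well as the length, methods of unlikely intersections give a precise answer.

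\begin{theorem}[Jeon; see {\cite[Section 3]{JO23}}]\label{jeon}
If $M$ has one cusp and $R$ is large, then, up to sign, at most three $R$-long filling coefficients give the same complex core length.
\end{theorem}

For an arbitrary number of cusps, Jeon \cite[Question 1.8]{Jeo22} asked whether boundedly many fillings share a pseudo complex volume, an invariant determined by the sum of the complex core lengths. We settle the real form of this problem, in which the rotation angles are discarded. We have not seen this form posed in print. It is related to Jeon's question as the problem for the volume is related to the problem for the complex volume, and for one cusp it asks for the multiplicity of the systole.

Discarding the angles changes the nature of the problem. To first order, the real length sees only the quadratic form $|p+q\tau^0|^2$, which may take a single value arbitrarily often (Example \ref{exfig8}). A uniform bound must therefore use the higher-order terms. Moreover, one real equation cuts out a hypersurface in the $2k$-dimensional space of coefficients, and the coefficients of different cusps may have very different sizes.

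Our main result counts the coefficients of polynomially comparable size, uniformly in the remaining ones. It allows an error term, and this is what makes it possible to pass from one size to the next.

\begin{theorem}[Main Theorem]\label{main}
Let $M$ be a hyperbolic $3$-manifold with $k$ cusps and let $\kappa\geq 1$. There are constants $A,C,R$, depending only on $M$ and $\kappa$, with the following property. Let $H\geq R$, let $\emptyset\neq I\subset S\subset\{1,\ldots,k\}$, and let $t\in\RR$. For $j\notin I$, fix $y_j$ with $R\leq |y_j|\leq\infty$. Then there are at most $C$ choices of $(y_j)_{j\in I}$ such that
\[
H\leq |y_j|\leq H^{\kappa}\quad\text{for all } j\in I,
\qquad
\Big|\sum_{j\in S}\ell_j(y)-t\Big|\leq H^{-A}.
\]
\end{theorem}

The first application is the solution of the problem described above.

\begin{theorem}\label{total}
For every hyperbolic $3$-manifold $M$ there are constants $C$ and $R$ such that, for each $t\in\RR$, at most $C$ filling coefficients are $R$-long and have total core length $t$.
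\end{theorem}

With one cusp, we obtain a separation statement for systoles.

\begin{theorem}\label{systole}
Let $M$ be a one-cusped hyperbolic $3$-manifold. There are constants $A$ and $C$ such that, for each $0<t<1$, at most $C$ slopes give a hyperbolic filling of $M$ with systole in $[t,t+t^A]$.
\end{theorem}

The last application does not refer to a particular manifold $M$.

\begin{theorem}\label{spectrum}
Let $V>0$ and $0<\varepsilon<1$. There are constants $A$ and $C$ with the following property. For any real numbers $0<t_1\leq\cdots\leq t_m<\varepsilon$, there are at most $C$ hyperbolic $3$-manifolds of volume at most $V$ which have exactly $m$ primitive closed geodesics shorter than $\varepsilon$, with lengths $l_1\leq\cdots\leq l_m$ satisfying
\[
|l_j-t_j|\leq t_j^{A},\qquad j=1,\ldots,m.
\]
\end{theorem}

In particular, the size of a family of manifolds of volume at most $V$ with a common real length spectrum is bounded in terms of $V$ alone. When the volume is allowed to grow, Millichap \cite{Mil17} has constructed arbitrarily large families with the same volume and the same initial length spectrum. Our proof is by contradiction and gives no explicit values for the constants.

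Section \ref{sec:back} collects what we need on deformation spaces, affinoid algebras, and functional transcendence. Section \ref{sec:est} contains three estimates for long fillings. We prove the Main Theorem in Section \ref{sec:main}. Section \ref{sec:app} contains the proofs of Theorems \ref{total}--\ref{spectrum} and two examples showing their limits.

\section{Background}\label{sec:back}

\subsection{The Deformation Space}

We write $\ii=\sqrt{-1}$. Let $u_j$ and $v_j$ be the logarithmic holonomies of the two basis curves of the $j$th cusp. The following facts are standard \cite{Thu80,NZ85}.

\begin{theorem}\label{NZ}
The hyperbolic structures near the complete one are parametrized by $u=(u_1,\ldots,u_k)$ in a small polydisc about $0\in\CC^k$, and the following hold.
\begin{enumerate}
\item We have $v_j=u_j\tau_j(u)$, where $\tau_j$ is holomorphic and even in each variable, $\tau_j(0)=\tau_j^0$, and $\im\tau_j^0>0$.
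\item The functions $e^{v_j}$ are algebraic over $\CC(e^{u_1},\ldots,e^{u_k})$.
\item If $R$ is large and $y$ is $R$-long, then $M(y)$ corresponds to the unique point $u=u(y)$ of the polydisc with $p_ju_j+q_jv_j=2\pi\ii$ when $y_j\neq\infty$, and $u_j=0$ when $y_j=\infty$. For $y_j\neq\infty$,
\begin{equation}\label{exact}
u_j=\frac{2\pi\ii}{p_j+q_j\tau_j(u)},\qquad
\ell_j(y)=\frac{2\pi\im\tau_j(u)}{|p_j+q_j\tau_j(u)|^2}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus $|u_j|\asymp|y_j|^{-1}$ and $\ell_j\asymp|y_j|^{-2}$. Here and in Section \ref{sec:est}, implied constants depend only on $M$.

We shall work with the real vectors $x=(x_j)$ and $\xi=(\xi_j)$ in $(\RR^2)^k$ given by
\[
x_j=\re(u_j,v_j),\qquad \xi_j=\im(u_j,v_j).
\]
Let $\omega$ be the sum of the determinant forms on the factors $\RR^2$. For a filled cusp put $b_j=(q_j,-p_j)$. Then \eqref{exact} gives
\begin{equation}\label{real}
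x_j=\ell_jb_j,\qquad y_j\cdot x_j=0,\qquad y_j\cdot\xi_j=2\pi,\qquad \omega(x_j,\xi_j)=2\pi\ell_j.
\end{equation}

We also need the linear model in which $\tau_j$ is replaced by $\tau_j^0$. Define a real isomorphism $\iota:\CC^k\to(\RR^2)^k$ by $\iota(u)_j=\re(u_j,\tau_j^0u_j)$, and a complex structure $J$ by $J\iota(u)=\iota(-\ii u)$. The equations $v_j=\tau_j^0u_j$ then read $\xi=Jx$. The form $\langle\alpha,\beta\rangle=\omega(\alpha,J\beta)$ is an inner product, because
\[
\langle\iota(u),\iota(u')\rangle=\sum_j\im\tau_j^0\,\re(\overline{u_j}u_j').
\]
Let $w_j=(p_j+q_j\tau_j^0)^{-1}$, with $w_j=0$ if $y_j=\infty$, and set
\[
x^0(y)=\iota(2\pi\ii w).
\]
The identities \eqref{real} hold in the linear model too. Hence $x_j^0$ is a multiple of $b_j$, and
\begin{equation}\label{dual}
\langle x_j^0,b_j\rangle=2\pi,\qquad \langle x_j^0,Jb_j\rangle=0,\qquad \langle x_j^0,x_j\rangle=2\pi\ell_j.
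\end{equation}

\subsection{Asymptotic Fields and Affinoid Algebras}\label{sec:field}

Fix real numbers $H_n\to\infty$ and a nonprincipal ultrafilter on the indices $n$. For a complex sequence $a=(a_n)$ put
\[
|a|_{\KK}=\exp\left(\lim_n\frac{\log|a_n|}{\log H_n}\right),
\]
with the limit taken along the ultrafilter. The sequences with $|a|_\KK<\infty$, modulo those with $|a|_\KK=0$, form a non-archimedean valued field containing $\CC$. This construction is due to Robinson \cite{Rob73}. The field is algebraically closed, since the roots of a monic polynomial are bounded linearly in terms of its coefficients. Let $\KK$ be its completion, which is again algebraically closed. Complex conjugation acts on $\KK$. Let $\cZ\subset\KK$ be the ring of classes of integer sequences. Then
\begin{equation}\label{liouville}
|a|_\KK\geq1\qquad\text{for all nonzero } a\in\cZ.
\end{equation}

Let $T=\KK\langle Z_1,\ldots,Z_N\rangle$ be the Tate algebra, which is Noetherian. Let $\cA$ be a quotient of $T$ by a prime ideal, let $s=\dim\cA$, and let $F$ be the fraction field of $\cA$. By Noether normalization \cite[Section 6.1.2]{BGR84}, there are $Y_1,\ldots,Y_s\in T$ of Gauss norm at most $1$ which define a finite injection $\KK\langle Y_1,\ldots,Y_s\rangle\to\cA$. After subtracting constants, we may assume that $Y_j(0)=0$. The derivations $\partial/\partial Y_j$ extend uniquely to derivations $D_1,\ldots,D_s$ of $F$.

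\begin{lemma}\label{derivations}
The common field of constants of $D_1,\ldots,D_s$ is $\KK$. For $h\in T$ we have, in $F$,
\[
D_jh=\sum_{l=1}^N\frac{\partial h}{\partial Z_l}D_jZ_l.
\]
In particular, the matrix $(D_jZ_l)$ has rank $s$.
\end{lemma}

\begin{proof}
The minimal polynomial of a constant over the fraction field of $\KK\langle Y\rangle$ has constant coefficients. As the characteristic is zero, these lie in $\KK$, which is algebraically closed. This proves the first assertion.

The difference of the two sides of the formula is a derivation from $T$ to a finitely generated $\cA$-submodule $E\subset F$, and it vanishes on $\KK[Z]$. Choose a maximal ideal $\mathfrak m$ of $T$ containing the kernel of $T\to\cA$. Since $T=\KK[Z]+\mathfrak m^{d+1}$ for all $d$, the image lies in $\bigcap_d\mathfrak m^dE$. This is zero by Krull's theorem, because $E$ is torsion-free. The last assertion follows on taking $h=Y_1,\ldots,Y_s$.
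\end{proof}

\subsection{Functional Transcendence}

\begin{theorem}[Ax {\cite[Theorem 3]{Ax71}}]\label{ax}
Let $F$ be a field of characteristic zero with derivations $D_1,\ldots,D_s$ whose common field of constants is $\KK$. Let $f_1,\ldots,f_\lambda\in F$ be linearly independent over $\QQ$ modulo $\KK$, and let $g_1,\ldots,g_\lambda\in F^*$ satisfy $D_jg_l=g_lD_jf_l$ for all $j,l$. Then
\[
\trdeg_\KK\KK(f_1,\ldots,f_\lambda,g_1,\ldots,g_\lambda)\geq\lambda+\rank(D_jf_l).
\]
\end{theorem}

We will compute transcendence degrees with arbitrary derivations. If $F_0\subset F$ is a subfield and $z\in F^m$, then the vectors $\partial z$, for $\partial$ running over the $F_0$-derivations of $F$, form an $F$-vector space of dimension $\trdeg_{F_0}F_0(z)$.

Arbitrary derivations need not obey the chain rule for holomorphic functions, but they do for algebraic ones. Indeed, a holomorphic germ $h(z)$ that is algebraic over $\CC(z)$ is regular on an \'etale neighborhood of its base point \cite{AM65}. Consequently,
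\begin{equation}\label{nash}
\partial h=\sum_l\frac{\partial h}{\partial z_l}\,\partial z_l
\end{equation}
for every $\CC$-derivation $\partial$ from the ring of holomorphic germs to a module over that ring.

\section{Estimates for Long Fillings}\label{sec:est}

In this section $R$ is sufficiently large in terms of $M$, and all filling coefficients are $R$-long. We begin with the effect of leaving some cusps unfilled.

\begin{lemma}\label{unfill}
Let $y^*$ be obtained from $y$ by replacing $y_j$ by $\infty$ for all $j\in I$, and let $\eta=\sum_{j\in I}|y_j|^{-2}$. Then
\[
\ell_j(y)-\ell_j(y^*)=O(R^{-2}\eta)\quad\text{for } j\notin I,
\qquad
\Lambda(y)-\Lambda(y^*)\asymp\eta.
\]
\end{lemma}

\begin{proof}
Put $u=u(y)$, $u^*=u(y^*)$, and $\delta=\max_j|\tau_j(u)-\tau_j(u^*)|$. Since the $\tau_j$ are even in each variable,
\[
\delta=O\Big(\eta+\max_{j\notin I}|u_j-u_j^*|\Big).
\]
By \eqref{exact}, $u_j-u_j^*=O(R^{-1}\delta)$ for $j\notin I$. Hence $\delta=O(\eta)$, and the first estimate follows from \eqref{exact}. The second follows from the first, because $\sum_{j\in I}\ell_j(y)\asymp\eta$.
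\end{proof}

The next lemma says that $x$ is a strongly monotone function of its linear model.

\begin{lemma}\label{monotone}
For any two filling coefficients $y$ and $y'$,
\[
\langle x^0(y)-x^0(y'),\,x(y)-x(y')\rangle\geq\tfrac12\|x^0(y)-x^0(y')\|^2.
\]
\end{lemma}

\begin{proof}
Put $\delta_j(u)=\tau_j(u)-\tau_j^0$. For a filled cusp,
\[
u_j=\frac{2\pi\ii w_j}{1+q_jw_j\delta_j(u)},\qquad
q_jw_j=\frac{1-w_j/\overline{w_j}}{2\ii\im\tau_j^0}.
\]
Thus $u_j-2\pi\ii w_j=E_j(w_j,\delta_j(u))$, where $E_j(w,\delta)$ is smooth for $w\neq0$ and small $\delta$, is positively homogeneous of degree one in $w$, and vanishes for $\delta=0$. Setting $E_j(0,\delta)=0$ covers the unfilled cusps. The first derivatives of $E_j$ are $O(|w|+|\delta|)$, so its Lipschitz constant is $O(R^{-1})$ in the relevant region. The same is true of the function $v_j-\tau_j^0u_j$ of $u$, which vanishes to second order at $0$.

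Writing primes for the quantities attached to $y'$, we get
\[
|(u-u')-2\pi\ii(w-w')|=O\big(R^{-1}(|w-w'|+|u-u'|)\big).
\]
So $|u-u'|=O(|w-w'|)$, and
\[
x(y)-x(y')=x^0(y)-x^0(y')+O(R^{-1}|w-w'|).
\]
Since $\|x^0(y)-x^0(y')\|\asymp|w-w'|$, the lemma follows.
\end{proof}

Finally, we express $u(y)$ as a holomorphic function of small quantities that are rational in the coefficients. Let $H\geq R$. Fix $y_j$ for $j\notin I$, and let $y^*$ be the coefficient with these entries and with $\infty$ in the positions $j\in I$. Put $u^*=u(y^*)$ and $\tau_j^*=\tau_j(u^*)$. For $j\in I$ and $H\leq|y_j|<\infty$, define
\begin{equation}\label{ac}
a_j=\frac{H^{1/2}}{p_j+q_j\tau_j^*},\qquad c_j=\frac{H^{-1/2}q_j}{p_j+q_j\tau_j^*}.
\end{equation}
Both are $O(H^{-1/2})$.

\begin{lemma}\label{analytic}
There is $r_0>0$, depending only on $M$, and a holomorphic map $U$ from the polydisc of radius $r_0$ in $\CC^{2|I|}$ to the closed unit polydisc in $\CC^k$, such that
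\[
u(y)=u^*+H^{-1/2}U(a,c)
\]
for all choices of $(y_j)_{j\in I}$ as above.
\end{lemma}

\begin{proof}
Put $\Delta_j(U)=H^{1/2}\big(\tau_j(u^*+H^{-1/2}U)-\tau_j^*\big)$. These functions and their first derivatives are $O(1)$ on the unit polydisc. For a filled cusp $j\notin I$, put $w_j^*=(p_j+q_j\tau_j^*)^{-1}$, so that $w_j^*=O(R^{-1})$ and $q_jw_j^*=O(1)$. The filling equations become
\[
U_j=\frac{2\pi\ii a_j}{1+c_j\Delta_j(U)}\quad(j\in I),\qquad
U_j=-\frac{2\pi\ii q_j(w_j^*)^2\Delta_j(U)}{1+H^{-1/2}q_jw_j^*\Delta_j(U)}\quad(j\notin I),
\]
with $U_j=0$ at the unfilled cusps. For $|a|,|c|\leq r_0$ and small $r_0$, the right-hand sides define a contraction of the closed unit polydisc. Its fixed point is a uniform limit of holomorphic functions of $(a,c)$. It gives $u(y)$ by the uniqueness in Theorem \ref{NZ}.
\end{proof}

\section{Main Result and a Consequence}\label{sec:main}

The arithmetic input is the following proposition, which says that integer-valued functions cannot have more algebraic freedom than analytic freedom. It is a version of the determinant method of Bombieri and Pila \cite{BP89}. The use of a finite module over a power series ring in place of a parametrization follows Binyamini and Novikov \cite{BN17} and, in rigid geometry, Binyamini and Kato \cite{BK22}. Integer points on analytic curves near infinity were studied by Wilkie \cite{Wil04}.

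\begin{proposition}\label{determinant}
Let $\Sigma\subset\KK^N$ be a set of points whose coordinates have absolute value at most $\theta<1$. Suppose that the ideal of $\Sigma$ in $T$ is prime, and let $\cA$ be the quotient by this ideal. Let $g\in\cA$ satisfy $\inf_{P\in\Sigma}|g(P)|_\KK>0$. If $z_1,\ldots,z_r\in g^{-1}\cA$ are algebraically independent over $\KK$ and take values in $\cZ$ on $\Sigma$, then $r\leq\dim\cA$.
\end{proposition}

\begin{proof}
Let $s=\dim\cA$. We may assume $r\geq1$, and then $s\geq1$. Take $Y_1,\ldots,Y_s$ as in Section \ref{sec:field}, so that $|Y_j(P)|_\KK\leq\theta$ on $\Sigma$. Let $e_1,\ldots,e_m$ generate $\cA$ over $\KK\langle Y\rangle$. Below, $\gamma_1,\gamma_2,\ldots$ are positive constants independent of the large integer $d$.

The $\mu=(d+1)^r$ monomials $z^\alpha$ with $0\leq\alpha_j\leq d$ are linearly independent functions on $\Sigma$. So there are $P_1,\ldots,P_\mu\in\Sigma$ with $\det(z^\alpha(P_\nu))\neq0$. Put $h_\alpha=g^{rd}z^\alpha\in\cA$. By \eqref{liouville},
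\begin{equation}\label{lower}
|\det(h_\alpha(P_\nu))|_\KK\geq\gamma_1^{d\mu}.
\end{equation}

The residue norm of $h_\alpha$ is at most $\gamma_2^d$. By the open mapping theorem, applied to the surjection $\KK\langle Y\rangle^m\to\cA$, we can write
\[
h_\alpha=\sum_{l,\beta}h_{\alpha,l,\beta}\,e_lY^\beta,\qquad |h_{\alpha,l,\beta}|_\KK\leq\gamma_3^d.
\]
Expand the determinant by multilinearity. A term vanishes unless its $\mu$ pairs $(l,\beta)$ are distinct. There are $O(b^s)$ pairs with $|\beta|\leq b$, so in each remaining term the sum of the $|\beta|$ is at least $\gamma_4\mu^{1+1/s}$. The ultrametric inequality gives
\[
|\det(h_\alpha(P_\nu))|_\KK\leq\gamma_5^{d\mu}\,\theta^{\gamma_4\mu^{1+1/s}}.
\]
Comparing with \eqref{lower}, we find $(d+1)^{r/s}=O(d)$, and so $r\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails. Then for each large $n$ there is a counterexample with $A=C=R=n$. Denote its data by $H_n$, $t_n$, and $y_{j,n}$ for $j\notin I$, and choose distinct solutions $y_n^{(1)},\ldots,y_n^{(n)}$. Passing to a subsequence, we may assume that $I$ and $S$ do not depend on $n$. Form the field $\KK$ from the sequence $(H_n)$, and write $H$ and $t$ for the classes of $(H_n)$ and $(t_n)$.

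\medskip
\noindent\emph{Step 1: an affinoid domain.}
Let $N=4|I|$, and treat $X=(a,c,\bar a,\bar c)$ as $N$ independent complex variables. Consider a uniformly bounded sequence $(h_n)$ of holomorphic functions on the polydisc $|X|<r_0$. By Cauchy's estimates, each of its Taylor coefficients defines an element of $\KK$ of absolute value at most $1$. After the substitution $X=H^{-1/4}Z$, we obtain a series $h\in T$. This construction respects sums, products, and differentiation. If $X_n=O(H_n^{-1/2})$, then the part of $h_n(X_n)$ of degree at least $d$ is $O_d(H_n^{-d/2})$. Hence the value of $h$ at the corresponding point $Z$ is the class of $(h_n(X_n))$.

By Lemma \ref{analytic} and its complex conjugate, this applies to $u$, to $\bar u$, and to any fixed holomorphic germ in $(u,\bar u)$ at the origin, since $u$ tends to $0$ uniformly as $n\to\infty$. In particular, the coordinates of $x$, $\xi$, $e^x$, and $e^{\ii\xi}$ define elements of $T$. Exponentials are taken coordinatewise.

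For each $\nu\geq1$, the sequence $(y_n^{(\nu)})_{n\geq\nu}$ gives, through \eqref{ac}, a point of $\KK^N$ with $|Z_l|_\KK\leq e^{-1/4}$ for all $l$. We can recover the filling coefficients from this point, because
\begin{equation}\label{recover}
q_j=Hc_j/a_j,\qquad p_j+q_j\tau_j^*=H^{1/2}/a_j\qquad(j\in I).
\end{equation}
By \eqref{liouville}, these points are therefore distinct. Choose an infinite subset $\Sigma$ of them whose ideal in $T$ is maximal among the ideals of infinite subsets. This ideal is prime: if a product vanishes on $\Sigma$, then one factor vanishes on an infinite subset, and hence on $\Sigma$. Let $\cA$ be the quotient, and let $F$ and $s$ be as in Section \ref{sec:field}. An identity holds in $\cA$ as soon as it holds at every point of $\Sigma$.

By \eqref{recover}, we may regard $p_j$ and $q_j$, for $j\in I$, as elements of $g^{-1}\cA$, where $g=\prod_{j\in I}a_j$. They take values in $\cZ$ on $\Sigma$, and $|g|_\KK\geq e^{-k\kappa}$ there. Let $\KK(y)\subset F$ be the field that they generate. Proposition \ref{determinant} gives
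\begin{equation}\label{ry}
\trdeg_\KK\KK(y)\leq s.
\end{equation}

Now consider $j\notin I$. If $\log|y_{j,n}|/\log H_n\to\infty$ along the ultrafilter, then $u_j$, $v_j$, $\ell_j$, and $x_j^0$ all vanish on $\Sigma$. We omit these indices in Steps 2 and 3. For the other $j\notin I$, the coefficients $p_j,q_j$ are elements of $\KK$. Let $k'$ be the number of indices retained, including those in $I$. The identities \eqref{real} and \eqref{dual} now hold over $F$. Define a linear form on $F^{2k'}$, with coefficients in $\KK(y)$, by
\[
\phi(\alpha)=\sum_{j\in S}\langle x_j^0,\alpha_j\rangle.
\]
The sequence $(H_n^{-n})$ is zero in $\KK$. Thus \eqref{dual} and the assumption on the lengths give
\begin{equation}\label{constant}
\phi(x)=2\pi t\in\KK.
\end{equation}

\medskip
\noindent\emph{Step 2: transcendence degrees.}
Let $L^+\subset\QQ^{2k'}$ be the annihilator of the space of rational vectors $m$ with $m\cdot x\in\KK$. Define $L^-$ in the same way from $\xi$, and put $\lambda=\dim L^++\dim L^-$. A subscript will denote extension of scalars.

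The values of $x$ and $\xi$ on $\Sigma$ are fixed by complex conjugation. So if $m\cdot x+\ii m'\cdot\xi$ is constant, with $m,m'$ rational, then both summands are constant. Hence the coordinates of $x$ and $\ii\xi$ span a $\QQ$-space of dimension $\lambda$ modulo $\KK$.

By \eqref{real}, we can solve for $y_j$ in terms of $x_j$ and $\xi_j$, since $\ell_j\neq0$ in $F$. By \eqref{ac}, each $Z_l$ lies in $\KK(y)$, and so in $\KK(x,\xi)$. Lemma \ref{derivations} shows that the matrix $(D_jx,D_j\xi)$ has rank $s$, and that $e^x$ and $e^{\ii\xi}$ satisfy the differential equations in Theorem \ref{ax}. Therefore
\[
\trdeg_\KK\KK(x,\xi,e^x,e^{\ii\xi})\geq\lambda+s.
\]
Put
\[
d_1=\trdeg_\KK\KK(e^x,e^{\ii\xi}),\qquad d_2=\trdeg_{\KK(y)}\KK(x,\xi).
\]
Together with \eqref{ry}, the last inequality yields
\begin{equation}\label{axbound}
d_1+d_2\geq\lambda.
\end{equation}

Let $\rho$ be the rank of the pairing $\omega:L^+\times L^-\to\QQ$. We bound $d_1$ and $d_2$ in terms of $\rho$.

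For a $\KK$-derivation $\partial$ of $F$, put $\alpha=\partial e^x/e^x$ and $\beta=\partial e^{\ii\xi}/(\ii e^{\ii\xi})$. If $m$ is an integer vector and $m\cdot x\in\KK$, then $e^{m\cdot x}$ is killed by all the $D_j$, so it lies in $\KK$. Hence $\alpha\in L^+_F$, and similarly $\beta\in L^-_F$. Write
\[
(\dot u_j,\dot v_j)=\alpha_j+\ii\beta_j,\qquad(\dot{\bar u}_j,\dot{\bar v}_j)=\alpha_j-\ii\beta_j.
\]
These are the logarithmic derivatives of $e^{u_j},e^{v_j},e^{\bar u_j},e^{\bar v_j}$. By Theorem \ref{NZ}(2) and \eqref{nash},
\begin{equation}\label{tangent}
\dot v_j=\sum_l\frac{\partial v_j}{\partial u_l}\dot u_l,\qquad
\dot{\bar v}_j=\sum_l\frac{\partial\bar v_j}{\partial\bar u_l}\dot{\bar u}_l.
\end{equation}
View \eqref{tangent} as a linear system on $L^+_F\times L^-_F$, with coefficients in $\cA$. At a point of $\Sigma$, its coefficients are represented by sequences converging to their values at $u=0$, where the system is equivalent to $\beta=J\alpha$. A sequence with a nonzero complex limit is nonzero in $\KK$. So every nonzero minor of the limit system comes from a nonzero minor of \eqref{tangent}. It follows that $d_1\leq\dim W$, where
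\[
W=\{\alpha\in L^+_\RR: J\alpha\in L^-_\RR\}.
\]
Since $\omega(\alpha,J\alpha)>0$ for $\alpha\neq0$, the space $W$ meets the left kernel of the pairing trivially. Thus
\begin{equation}\label{d1}
d_1\leq\dim W\leq\rho.
\end{equation}

Next let $B=\bigoplus_jFb_j\subset F^{2k'}$ and $B^\pm=B\cap L^\pm_F$. If $\partial$ is a $\KK(y)$-derivation of $F$, then \eqref{real} and \eqref{constant} give
\begin{equation}\label{vertical}
(\partial x,\partial\xi)\in B^+\times B^-,\qquad\phi(\partial x)=0.
\end{equation}
The form $\omega$ vanishes on $B$, so $B^+$ and $B^-$ are orthogonal under a pairing of rank $\rho$. Hence
\begin{equation}\label{d2}
d_2\leq\dim B^++\dim B^-\leq\lambda-\rho.
\end{equation}

\medskip
\noindent\emph{Step 3: the form $\phi$ vanishes on $L^+$.}
By \eqref{axbound}, every inequality in \eqref{d1} and \eqref{d2} is an equality. In particular, the vectors $(\partial x,\partial\xi)$ in \eqref{vertical} fill $B^+\times B^-$, so $\phi$ vanishes on $B^+$. Also, $B^+$ and $B^-$ contain the left and right kernels of the pairing. Otherwise, adding the kernels would give two orthogonal subspaces of total dimension greater than $\lambda-\rho$.

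These kernels are defined over $\QQ$, whereas $B$ contains no nonzero rational vector. Indeed, such a vector would give an index $j$ and a fixed nonzero $m\in\ZZ^2$ with $y_j\cdot m=0$ on $\Sigma$. By \eqref{liouville}, this would be an equality of integers for infinitely many $n$. That is impossible, because the vectors $y_j$ are primitive and their lengths tend to infinity.

So the pairing is nondegenerate, and $\dim L^+=\dim L^-=\rho=\dim W$. It follows that $JL^+_\RR=L^-_\RR$ and $\dim B^++\dim B^-=\rho$. Moreover $B\cap JB=0$, since $\omega(b_j,Jb_j)=\langle b_j,b_j\rangle$ is nonzero on $\Sigma$. Counting dimensions, we obtain
\[
L^+_F=B^+\oplus JB^-.
\]
By \eqref{dual}, the form $\phi$ vanishes on $JB$. Therefore it vanishes on all of $L^+_F$.

\medskip
\noindent\emph{Step 4: the contradiction.}
Take two distinct points of $\Sigma$, represented by sequences $(y_n)$ and $(y_n')$. The class of $x(y_n)-x(y_n')$ lies in $L^+_\KK$. By Step 3, it is annihilated by the specializations of $\phi$ at both points. We subtract these two relations. Since $x_j^0(y_n)=x_j^0(y_n')$ for $j\notin I$, and $I\subset S$, we find that the sequence
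\[
\langle x^0(y_n)-x^0(y_n'),\,x(y_n)-x(y_n')\rangle
\]
is zero in $\KK$. By Lemma \ref{monotone}, so is $\|x^0(y_n)-x^0(y_n')\|$. But $y_n$ and $y_n'$ differ at some $j\in I$, and for that index
\[
|w_j-w_j'|=\frac{|(p_j-p_j')+(q_j-q_j')\tau_j^0|}{|p_j+q_j\tau_j^0|\,|p_j'+q_j'\tau_j^0|}\gg H_n^{-2\kappa}.
\]
This contradiction proves the theorem.
\end{proof}

The following consequence removes the upper bound on all but the shortest of the varying coefficients.

\begin{corollary}\label{descent}
There are constants $A_0,C_0,R_0$, depending only on $M$, with the following property. Let $H\geq R_0$ and $\emptyset\neq I\subset\{1,\ldots,k\}$. Let $\cY$ be a set of $R_0$-long filling coefficients which agree outside $I$ and satisfy
\[
H\leq\min_{j\in I}|y_j|\leq H^2.
\]
Suppose that either
\begin{enumerate}
\item[(a)] $\Lambda$ is constant on $\cY$, or
\item[(b)] each $\ell_j$ with $j\in I$ varies by at most $H^{-A_0}$ on $\cY$.
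\end{enumerate}
Then $\cY$ is a union of at most $C_0$ subsets, on each of which $y_j$ is constant for some $j\in I$.
\end{corollary}

\begin{proof}
Write $A(\kappa)$ for the exponent in Theorem \ref{main}. Define
\[
\kappa_0=2,\qquad\kappa_{l+1}=\max\{\kappa_l,A(\kappa_l)\}+1,\qquad A_0=\kappa_{k+1}.
\]
For each $y\in\cY$, there is $l\leq k$ such that no $|y_j|$ with $j\in I$ lies in $(H^{\kappa_l},H^{\kappa_{l+1}}]$. The set $I'=\{j\in I:|y_j|\leq H^{\kappa_l}\}$ is nonempty. After splitting $\cY$ into at most $(k+1)2^k$ parts, we may assume that $l$ and $I'$ are fixed.

Let $y^*$ be obtained from $y$ by putting $\infty$ in the positions $I\setminus I'$. By Lemma \ref{unfill}, this changes each core length by $O(H^{-2\kappa_{l+1}})$. Take $S=\{1,\ldots,k\}$ in case (a), and $S=I'$ in case (b). If $R_0$ is large, then $\sum_{j\in S}\ell_j(y^*)$ varies by at most $H^{-A(\kappa_l)}$ on $\cY$. The coefficients $y^*$ agree outside $I'$. So Theorem \ref{main}, with $\kappa=\kappa_l$, leaves only boundedly many possibilities for $(y_j)_{j\in I'}$.
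\end{proof}

\section{Applications}\label{sec:app}

We treat the total core length first, then the systole, and finally the collection of all manifolds of bounded volume.

\subsection{The Total Core Length}

\begin{proof}[Proof of Theorem \ref{total}]
Let $R\geq R_0$ be large. We show by induction on $|I|$ that a set $\cY$ of $R$-long coefficients which agree outside $I$, and on which $\Lambda$ is constant, has at most $C_0^{|I|}$ elements. The case $I=\emptyset$ is trivial.

Suppose that $I$ and $\cY$ are nonempty. The coefficient $y^*$ of Lemma \ref{unfill} is the same for all $y\in\cY$, and hence so is $\delta=\Lambda(y)-\Lambda(y^*)$. If $\delta=0$, that lemma gives $\cY=\{y^*\}$. Otherwise it gives
\[
\min_{j\in I}|y_j|\asymp\delta^{-1/2}\qquad\text{for all } y\in\cY.
\]
Let $H\geq R$ be the least of these minima. As $R$ is large, all of them are at most $H^2$. Corollary \ref{descent}(a) covers $\cY$ by $C_0$ sets to which the induction hypothesis applies. Taking $I=\{1,\ldots,k\}$ proves the theorem.
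\end{proof}

\subsection{Systoles}

\begin{proof}[Proof of Theorem \ref{systole}]
Take $A\geq1$ and $R$ from Theorem \ref{main} with $\kappa=2$, and enlarge $R$ as needed. Only finitely many slopes are not $R$-long. For the others, the systole is $\ell_1(y)$ by Theorem \ref{thurston}. If it lies in $[t,t+t^A]\subset[t,2t]$, then $|y|\asymp t^{-1/2}$. Let $H$ be the least such $|y|$. For large $R$, all these slopes satisfy $H\leq|y|\leq H^2$, and $t\leq H^{-1}$. Thus $|\ell_1(y)-t|\leq H^{-A}$, and Theorem \ref{main} applies.
\end{proof}

The first example shows that the exponent $A$ cannot in general be taken to be $2$.

\begin{example}\label{exfig8}
Let $M$ be the figure-eight knot complement, with cusp shape $2\sqrt3\,\ii$. Put $Q=p^2+12q^2$. Then
\[
\ell_1(p,q)=\frac{4\pi\sqrt3}{Q}+O(Q^{-2}).
\]
Every prime congruent to $1$ modulo $12$ is represented by $p^2+12q^2$. Hence a product $Q$ of $m$ distinct such primes has at least $2^{m-1}$ primitive representations up to sign. The corresponding systoles lie in boundedly many intervals of the form $[t,t+t^2]$. So such intervals contain the systoles of arbitrarily many fillings.
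\end{example}

The second example explains why, with several cusps, we use the total core length and not the systole.

\begin{example}
Suppose that $M$ has two cusps which are strongly geometrically isolated in the sense of Neumann and Reid \cite{NR93}, so that $\tau_2$ depends only on $u_2$. Then $\ell_2(y)$ depends only on $y_2$. If $y_2$ is very long, the second core is the shortest geodesic of $M(y_1,y_2)$ whenever $y_1$ is long and $|y_1|/|y_2|$ is sufficiently small. Thus arbitrarily many fillings have the same systole.
\end{example}

\subsection{Manifolds of Bounded Volume}

We use the theorem of J{\o}rgensen and Thurston \cite{Thu80,Gro81} in the following form. Every infinite sequence of distinct hyperbolic $3$-manifolds of bounded volume has a subsequence $M(y_n)$, with $M$ fixed and with every entry of $y_n$ tending to $\infty$.

\begin{proof}[Proof of Theorem \ref{spectrum}]
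For each hyperbolic $3$-manifold $M$, choose $R(M)\geq R_0$ large enough for Theorem \ref{thurston} to hold and for all cores of $R(M)$-long fillings to be shorter than $\varepsilon$. We also take it large compared with the implied constants below, which depend only on $M$.

There is a finite list of manifolds $M$ such that every manifold of volume at most $V$ is an $R(M)$-long filling of one of them, where we allow the empty filling. To see this, enumerate the countably many hyperbolic $3$-manifolds. If the assertion failed, we could choose for each $n$ a manifold of volume at most $V$ not obtained in this way from any of the first $n$. This would contradict the theorem of J{\o}rgensen and Thurston.

It therefore suffices to consider the $R(M)$-long fillings of one manifold $M$. The cores are the shortest geodesics. So, after splitting into boundedly many cases, we may assume that the set of filled cusps is fixed and, after renumbering the cusps, that
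\[
|\ell_j(y)-t_j|\leq t_j^A
\]
at each filled cusp $j$. Choose $A\geq A_0+1$ with $\varepsilon^{A-1}\leq\frac12$. Then $t_j/2\leq\ell_j(y)\leq2t_j$, and so $|y_j|\asymp t_j^{-1/2}$.

Let $\cY$ be a nonempty set of these coefficients which agree outside a nonempty set $I$ of filled cusps. Put $t=\max_{j\in I}t_j$, and let $H$ be the least value of $\min_{j\in I}|y_j|$ on $\cY$. Then $H\asymp t^{-1/2}$. Since $H\geq R(M)$, all these minima are at most $H^2$, and $t\leq H^{-1}$. Each $\ell_j$ with $j\in I$ varies by at most $2t^A\leq H^{-A_0}$ on $\cY$. Corollary \ref{descent}(b) and induction on $|I|$ now give $|\cY|\leq C_0^{|I|}$. Taking for $I$ the set of all filled cusps completes the proof.
\end{proof}

\end{document}
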